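\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\fL{\mathfrak{L}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
\title[Dini estimates by finite differences]{An elementary proof of the Dini estimate for nonlocal fully nonlinear parabolic equations with drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Dini estimate of Dong, Jin, and Zhang for concave nonlocal parabolic equations of order $\sigma\in(0,2)$ with drifts and rough, non-symmetric kernels. The proof applies the maximum principle to finite differences of the solution. It uses no Evans--Krylov, Liouville, or Schauder theorem, and no auxiliary Dirichlet problem. It also allows the drift to depend on the control when $\sigma=1$.
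\end{abstract}
\maketitle

\section{Introduction and main result}

This paper revisits the main theorem of Dong, Jin, and Zhang \cite{DJZ}, a $C^\sigma$ estimate for concave nonlocal parabolic equations with Dini continuous coefficients and data. Their proof is a perturbation of the nonlocal Evans--Krylov theorem. We show that an elementary barrier argument can replace both that theorem and the perturbation scheme.

For second-order equations, estimates under Dini conditions are classical; see, for example, Burch \cite{Bu}, Kovats \cite{Ko}, and Wang \cite{Wa}. In the nonlocal setting, Caffarelli and Silvestre \cite{CS} proved the Evans--Krylov theorem for smooth symmetric kernels. Schauder estimates are due to Jin and Xiong \cite{JX} and Serra \cite{Se} in the elliptic case, and to Chang-Lara and Kriventsov \cite{CK} and Dong and Zhang \cite{DZ1} in the parabolic case. See \cite{CD} for critical drifts with smooth kernels, and \cite{CRT} for a recent extension of Serra's blow-up method. Mou \cite{Mo} obtained an elliptic $C^\sigma$ estimate under a condition slightly stronger than Dini's. Dong and Zhang \cite{DZ2} reached the Dini condition for rough kernels by a Campanato type argument, which was carried over to parabolic equations in \cite{DJZ}.

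Write $z=(t,x)$, $|z|=\max\{|t|^{1/\sigma},|x|\}$, $Q_r(z)=(t-r^\sigma,t]\times B_r(x)$, and $Q_r=Q_r(0)$. The equation is
\begin{equation}\label{eq}
\partial_tu=\inf_{\beta\in\cA}\big(L_\beta u+b_\beta\cdot Du+f_\beta\big),\qquad
L_\beta u(z)=\int_{\bR^d}\delta u(z,y)K_\beta(z,y)\,dy,
\end{equation}
where $\cA$ is an index set, $K_\beta(z,y)=a_\beta(z,y)|y|^{-d-\sigma}$, and
\[
\delta u(z,y)=u(t,x+y)-u(t,x)-
\begin{cases}
0&\text{if }\sigma<1,\\
y\cdot Du(z)\chi_{B_1}(y)&\text{if }\sigma=1,\\
y\cdot Du(z)&\text{if }\sigma>1.
\end{cases}
\]
The kernels need only be measurable in $y$. The structural conditions are
\begin{equation}\label{struct}
\begin{cases}
(2-\sigma)\lambda\le a_\beta\le(2-\sigma)\Lambda,\qquad |b_\beta|\le N_0,\qquad b_\beta=0\ \text{ if }\sigma<1,\\[2pt]
\displaystyle\int_{\partial B_r}yK_\beta(z,y)\,ds_y=0\quad\text{for all }r>0\ \text{ if }\sigma=1.
\end{cases}
\end{equation}
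A Dini function is a nondecreasing function $\omega\ge0$ with $\int_0^1\omega(r)\,dr/r<\infty$. We assume that there are Dini functions $\omega_a,\omega_b,\omega_f$ such that, for all $\beta\in\cA$, $z,z'\in Q_1$, and $r>0$,
\begin{equation}\label{dini}
\begin{cases}
\displaystyle\int_{B_{2r}\setminus B_r}|a_\beta(z,y)-a_\beta(z',y)|\,dy\le\Lambda r^d\omega_a(|z-z'|),\\[8pt]
|b_\beta(z)-b_\beta(z')|\le\omega_b(|z-z'|),\qquad |f_\beta(z)-f_\beta(z')|\le\omega_f(|z-z'|).
\end{cases}
\end{equation}
Let $\omega_u$ be the modulus of continuity of $u$ in $(-1,0]\times\bR^d$ with respect to $|z-z'|$, and set
\[
\cE=\sum_{j=0}^\infty\big(2^{-j\sigma}\omega_u(2^j)+\omega_u(2^{-j})+\omega_f(2^{-j})\big).
\]
As is implicit in \cite{DJZ}, this sum is taken to be finite. The notation $u\in C^{1,\sigma^+}$ means that $u$ is $C^1$ in $t$ and, locally uniformly, $C^{\sigma+\varepsilon}$ in $x$ for some $\varepsilon>0$. We write $[u]^x_{\sigma;Q}$ for the supremum in $t$ of the spatial $C^\sigma$ seminorm in $Q$, which is the Lipschitz seminorm when $\sigma=1$.

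\begin{theorem}\label{thm}
Let $\sigma\in(0,2)$ and $0<\lambda\le\Lambda<\infty$, and assume \eqref{struct} and \eqref{dini}. Let $u\in C^{1,\sigma^+}(Q_1)$ be Dini continuous in $(-1,0]\times\bR^d$ and satisfy \eqref{eq} in $Q_1$. Then
\begin{equation}\label{main}
\|\partial_tu\|_{L_\infty(Q_{1/2})}+[u]^x_{\sigma;Q_{1/2}}\le C\cE,
\end{equation}
where $C=C(d,\sigma,\lambda,\Lambda,N_0,\omega_a,\omega_b)$. The function $\partial_tu$ is uniformly continuous in $Q_{1/2}$, and so is $Du$ if $\sigma=1$. If $\sigma\ne1$, then
\begin{equation}\label{decay}
\lim_{r\to0}\,\sup_{z_0\in Q_{1/2}}[u]^x_{\sigma;Q_r(z_0)}=0.
\end{equation}
These moduli of continuity and the rate in \eqref{decay} depend only on $d$, $\sigma$, $\lambda$, $\Lambda$, $N_0$, $\omega_a$, $\omega_b$, $\omega_f$, and $\omega_u$.
\end{theorem}

This is \cite[Theorem 1.1]{DJZ}, except that we do not require $b_\beta$ to be independent of $\beta$ when $\sigma=1$.

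\begin{remark}
As in \cite{DJZ}, no uniformity of $C$ as $\sigma\to2$ is claimed. The method below depends on this freedom, and it does not recover the second-order Evans--Krylov theorem.
\end{remark}

The idea is easiest to see for a stationary equation in $\bR^d$ with kernels independent of $x$ and no drift. By concavity, $v_h=u(\cdot+h)+u(\cdot-h)-2u$ is a subsolution up to an error $2\omega_f(|h|)$. The operator is nonlocal, so at a maximum point $v_h$ exceeds its averages at scale $|h|$ by at most $C|h|^\sigma\omega_f(|h|)$. Since $\frac14v_{2h}$ is an average of translates of $v_h$, we get
\[
\sup v_h\le\tfrac14\sup v_{2h}+C|h|^\sigma\omega_f(|h|).
\]
Because $2^\sigma<4$, the numbers $|h|^{-\sigma}\sup v_h^+$ are summable over small dyadic scales. The equation then converts this one-sided bound into a two-sided one. First differences satisfy the same inequality with $\frac12$ in place of $\frac14$. In the time variable it telescopes and bounds $\partial_tu$. Localization only requires subtracting a multiple of a fixed smooth function.

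Several ingredients are known. That second differences are subsolutions, and that the equation upgrades one-sided bounds, are standard facts for concave equations \cite{CC,CS}. One-sided bounds for smoother kernels and data were obtained by the Bernstein technique in \cite{CDV,RTW}. The maximum principle was applied to finite differences by Brandt \cite{Br} to prove Schauder estimates, and in a nonlocal problem by Constantin, Tarfulea, and Vicol \cite{CTV}. Time differences with different steps are compared in \cite{CK}. Our barrier is Silvestre's \cite{Si}, and the measurement of $u$ by a series over dyadic scales comes from \cite{DZ2,DJZ}. What we add is the comparison between the steps $h$ and $2h$ with the exact constant (Proposition \ref{prop:key}), and the observation that it suffices for the whole theorem.

Section \ref{sec:pre} contains the notation and two elementary lemmas. In Section \ref{sec:dini} we prove the comparison, apply it to first and second differences, and deduce Theorem \ref{thm}.

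\section{Preliminaries}\label{sec:pre}

Unless stated otherwise, $C\ge1$ and $c\in(0,1)$ depend only on $d,\sigma,\lambda,\Lambda,N_0$. Terms containing $Du$ are omitted when $\sigma<1$. We use the following notation.

\begin{itemize}
\item For $\kappa>0$, $\kappa Q_r(z)=(t-\kappa r^\sigma,t]\times B_{\kappa r}(x)$. Thus $\kappa'Q_r(z')\subset(\kappa+\kappa')Q_r(z)$ whenever $z'\in\kappa Q_r(z)$. We put $\Gamma_r=B_r\setminus B_{r/2}$, and $\avg_G$ denotes the mean value over $G$. A number is dyadic if it is an integer power of $2$.

\item $\fL$ is the class of operators $\cL v=\int\delta v(\cdot,y)K(y)\,dy+b\cdot Dv$ whose coefficients are independent of $z$ and satisfy \eqref{struct}. It is preserved by the rescaling $v\mapsto v(r^\sigma t,rx)$ for $r\le1$. We set
\[
\cP v=\partial_tv-\sup_{\cL\in\fL}\cL v.
\]

\item A vector $p$ is \emph{admissible} at $z$ if $p=0$ when $\sigma<1$, and if $p=Du(z)$ when $\sigma>1$. Every $p$ is admissible when $\sigma=1$. We define
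\begin{gather*}
\delta_pu(z,y)=u(t,x+y)-u(t,x)-p\cdot y,\\
E_r(z)=r^{-\sigma}\inf_{p\text{ admissible}}\ \sup_{|y|\le r}|\delta_pu(z,y)|,\qquad
\Phi(z)=|Du(z)|+\sum_{r\text{ dyadic}}E_r(z).
\end{gather*}
\end{itemize}

By \eqref{struct}, in an integral over $\Gamma_r$ against one of our kernels we may replace $\delta u$ by $\delta_pu$ with any admissible $p$. Hence, for $z,z'\in Q_1$,
\begin{equation}\label{annulus}
\begin{split}
\Big|\int_{\Gamma_r}\delta u(z,y)K_\beta(z,y)\,dy\Big|&\le CE_r(z),\\
\Big|\int_{\Gamma_r}\delta u(z,y)\big(K_\beta(z,y)-K_\beta(z',y)\big)\,dy\Big|&\le C\omega_a(|z-z'|)E_r(z).
\end{split}
\end{equation}
Taking $p=0$ when $\sigma\le1$, we also find that
\begin{equation}\label{large}
\sum_{s\ge r,\ s\text{ dyadic}}E_s(z)\le C\big(r^{-\sigma}\cE+r^{1-\sigma}|Du(z)|\big),\qquad 0<r\le1.
\end{equation}
Since $u\in C^{1,\sigma^+}$, we have $E_r=O(r^\varepsilon)$ in $Q_{7/8}$ as $r\to0$. Thus $\Phi$ is bounded in $Q_{7/8}$. Finally, if $\sigma\ne1$ and $B$ is a ball of radius $r$, then
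\begin{equation}\label{holder}
[u(t,\cdot)]_{C^\sigma(B)}\le C\sup\{E_s(t,x):x\in B,\ s\le8r\text{ dyadic}\}.
\end{equation}
Indeed, given $x,x'\in B$, take a dyadic $s\in[2|x-x'|,4|x-x'|)$. For $\sigma<1$ use the definition of $E_s$. For $\sigma>1$ compare the first-order Taylor polynomials at $x$ and $x'$ on $B_{s/2}(x)$.

We use only the following differences:
\begin{align*}
\Delta_h^1v&=v(\cdot+h)-v,&&h=(-\tau,0)\text{ with }\tau>0,\text{ or, if }\sigma\le1,\ h=(0,y);\\
\Delta_h^2v&=v(\cdot+h)+v(\cdot-h)-2v,&&h=(0,y).
\end{align*}
The operator $S_h=1+2^{-n}\Delta_h^n$ is a convex combination of the translations by $0,h$ when $n=1$, and by $0,\pm h$ when $n=2$. It satisfies
\begin{equation}\label{double}
\Delta_{2h}^n=2^nS_h\Delta_h^n.
\end{equation}
For a smooth function $\varphi$, let
\[
\langle\varphi\rangle=\|\partial_t\varphi\|_{L_\infty}+\sup_{\cL\in\fL}\|\cL\varphi\|_{L_\infty}+\sup_{n,h}|h|^{-\sigma}\|\Delta_h^n\varphi\|_{L_\infty},
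\]
where $(n,h)$ runs over the pairs listed above. Then $\cP(v-\varphi)\le\cP v+\langle\varphi\rangle$. Fix $\psi$ with $0\le\psi\le1$, $1-\psi\in C_0^\infty((-2,2)\times B_2)$, and $\psi=0$ in $Q_1$. For $r\le1$, the function $\psi_r(t,x)=\psi(t/r^\sigma,x/r)$ satisfies
\[
\psi_r=0\ \text{ in }Q_r,\qquad\psi_r=1\ \text{ in }\{t\le0\}\setminus2Q_r,\qquad\langle\psi_r\rangle\le Cr^{-\sigma}.
\]
For spatial differences, the last bound uses $\min\{1,(|y|/r)^n\}\le(|y|/r)^\sigma$, which holds since $\sigma\le n$.

The first lemma is an $L_1$ weak Harnack inequality. Its proof follows the point estimate of Silvestre \cite[Section 5]{Si}.

\begin{lemma}\label{lem:harnack}
Let $r\in(0,1]$, $m\in\bR$, and $g\ge0$ be constants. Let $V$ be bounded and continuous, with $V\le m$, in $(t_0-2r^\sigma,t_0]\times\bR^d$. If $V\in C^{1,\sigma^+}$ and $\cP V\le g$ in $2Q_r(z_0)$, then
\[
\avg_{2Q_r(z_0)}(m-V)\le C\big(m-V(z_0)+r^\sigma g\big).
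\]
\end{lemma}

\begin{proof}
We may assume that $r=1$ and $z_0=0$. Choose $c$ so that all kernels in $\fL$ are at least $2c$ in $B_3$. Fix $\eta\in C_0^\infty(B_1)$ with $0\le\eta\le1=\eta(0)$. The function $\inf_{\cL\in\fL}\cL\eta$ is Lipschitz, because $D\cL\eta=\cL D\eta$ is bounded uniformly in $\cL$. At the zeros of $\eta$ in $\overline B_1$ it is at least $2c\int\eta$. By compactness, there is $C_1>0$ such that
\[
\cL\eta-c\int\eta\ge-C_1\eta\quad\text{in }\overline B_1,\quad\text{for all }\cL\in\fL.
\]
For $\varepsilon>0$, let $W=m-V+(g+\varepsilon)(t+3)\ge\varepsilon$. At each point of $2Q_1$, we have $\partial_tW>\cL W$ for some $\cL\in\fL$. Put $I(t)=\int_{B_2}W(t,x)\,dx$, and let $\mu\ge0$ solve $\mu'=cI-C_1\mu$ with $\mu(-2)=0$.

We claim that $W>\mu\eta$. Otherwise there is a first time $t$ at which $W-\mu\eta$ vanishes, at some $x\in B_1$. This is a global spatial minimum, so $\cL(W-\mu\eta)\ge c\int_{B_2}(W-\mu\eta)$ there. At $(t,x)$, for a suitable $\cL$,
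\[
\mu'\eta\ge\partial_tW>\cL W\ge cI+\mu\Big(\cL\eta-c\int\eta\Big)\ge cI-C_1\mu\eta\ge\mu'\eta,
\]
a contradiction. Hence $W(0)\ge\mu(0)\ge ce^{-2C_1}\int_{2Q_1}W$. Now let $\varepsilon\to0$.
\end{proof}

The second lemma is needed only when $\sigma=1$. It is a version of the Hyers--Ulam theorem on approximately convex functions \cite{HU,NN}.

\begin{lemma}\label{lem:HU}
Let $g\in C(\overline B_r)$ satisfy $g(y)+g(y')-2g(\frac{y+y'}2)\le\varepsilon$ for all $y,y'\in\overline B_r$. Then there is $p\in\bR^d$ such that $g(y)\le g(0)+p\cdot y+(d+1)\varepsilon$ in $\overline B_r$.
\end{lemma}

\begin{proof}
On a segment in $\overline B_r$, let $m$ be the maximum of the chord of $g$ minus $g$. Apply the hypothesis to the endpoint nearest to a maximum point and to its reflection in that point. This gives $2m-m\le\varepsilon$, so every chord lies below $g+\varepsilon$. By induction, $\sum_{i=0}^k\lambda_ig(y_i)\le g(\sum_{i=0}^k\lambda_iy_i)+k\varepsilon$ for all convex combinations. By Carath\'eodory's theorem in $\bR^{d+1}$, the concave envelope $\hat g$ of $g$ satisfies $\hat g\le g+(d+1)\varepsilon$. Take for $p$ a supergradient of $\hat g$ at $0$.
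\end{proof}

\section{Dini estimates}\label{sec:dini}

Let $u$ be as in Theorem \ref{thm}. Fix a point $z_0$ and a dyadic $R$ with $5Q_R(z_0)\subset Q_{7/8}$, and set
\begin{equation}\label{omega}
\begin{gathered}
M=\sup_{5Q_R(z_0)}\Phi,\qquad
\omega(r)=\omega_f(r)+M\big(\omega_a(r)+\omega_b(r)\big)+R^{-\sigma}\omega_u(r),\\
\Omega(r)=\sum_{j=0}^\infty\omega(2^{-j}r).
\end{gathered}
\end{equation}
In Sections \ref{sub:key}--\ref{sub:space} we move $z_0$ to the origin and write $\Sigma=(-4R^\sigma,0]\times\bR^d$.

\subsection{Comparison of differences}\label{sub:key}

If $|h|\le R$ and $v$ is one of $\Delta_h^1u$, $-\Delta_h^1u$, $\Delta_h^2u$, then
\begin{equation}\label{sub}
\cP v\le C\omega(|h|)\ \text{ in }4Q_R,\qquad|v|\le2R^\sigma\omega(|h|)\ \text{ in }\Sigma.
\end{equation}
The second bound follows from the definition of $\omega$. For the first, let $\cL_\beta^z\in\fL$ be the operator $L_\beta+b_\beta\cdot D$ with coefficients frozen at $z$. By \eqref{eq}, \eqref{dini}, and \eqref{annulus},
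\[
(\partial_t-\cL_\beta^z)u(z')\le f_\beta(z)+C\omega(|z-z'|)\quad\text{for all }z,z'\in5Q_R,\ \beta\in\cA.
\]
Given $z$, choose $\beta$ attaining the infimum in \eqref{eq} at $z$ up to $\varepsilon$. Then
\[
(\partial_t-\cL_\beta^z)u(z')-(\partial_t-\cL_\beta^z)u(z)\le C\omega(|z-z'|)+\varepsilon\quad\text{for all }z'\in5Q_R.
\]
For $\Delta_h^1u$ take $z'=z+h$, and for $-\Delta_h^1u$ exchange the roles of the two points. For $\Delta_h^2u$ add the inequalities with $z'=z\pm h$. Letting $\varepsilon\to0$ proves \eqref{sub}.

The main step is that an upper bound for one difference passes to all finer ones.

\begin{proposition}\label{prop:key}
Let $0<|h|\le R$, $h_k=2^{-k}h$, and $v_k=2^{nk}\Delta_{h_k}^nu$. Let $\varphi$ be smooth and bounded, with $v_0\le\varphi$ in $2Q_R$ and $\varphi\ge0$ in $\Sigma\setminus2Q_R$. Then, for all $k\ge0$,
\[
v_k\le\varphi+C|h|^\sigma\langle\varphi\rangle+C\sum_{j=0}^k2^{nj}|h_j|^\sigma\omega(|h_j|)\quad\text{in }Q_R.
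\]
When $n=1$, the statement also holds for $v_k=-2^k\Delta_{h_k}^1u$.
\end{proposition}

\begin{proof}
Set
\[
A_k=\sum_{j=0}^k2^{nj}\omega(|h_j|),\qquad\Psi_k=\varphi+2R^\sigma A_k\psi_R,\qquad V_k=v_k-\Psi_k,\qquad m_k=\sup_\Sigma V_k^+,
\]
and $g_k=A_k+\langle\varphi\rangle$. Then $\langle\Psi_k\rangle\le Cg_k$. By \eqref{sub}, $\cP V_k\le Cg_k$ in $4Q_R$ and $V_k\le0$ in $\Sigma\setminus2Q_R$. Also $m_0=0$. We claim that
\begin{equation}\label{step}
m_k\le m_{k-1}+C|h_k|^\sigma g_k,\qquad k\ge1.
\end{equation}
We may assume that $m_k>0$, so that $m_k=V_k(z)$ for some $z\in2Q_R$. Write $r=|h_k|$ and $S=S_{h_k}$. We have $Sv_k=v_{k-1}$ by \eqref{double}, and $\Psi_k\ge\Psi_{k-1}$. Therefore, in $Q_r(z)$,
\[
SV_k=v_{k-1}-S\Psi_k\le V_{k-1}+r^\sigma\langle\Psi_k\rangle\le m_{k-1}+Cr^\sigma g_k.
\]
The translations in $S$ map $Q_r(z)$ into $2Q_r(z)\subset4Q_R$, and $m_k-V_k\ge0$. Thus Lemma \ref{lem:harnack} gives
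\[
m_k-\avg_{Q_r(z)}SV_k=\avg_{Q_r(z)}S(m_k-V_k)\le2^{d+1}\avg_{2Q_r(z)}(m_k-V_k)\le Cr^\sigma g_k.
\]
These two inequalities prove \eqref{step}. The sequence $|h_k|^\sigma$ is geometric with ratio $2^{-1}$ or $2^{-\sigma}$, so summing \eqref{step} yields
\[
m_k\le C|h|^\sigma\langle\varphi\rangle+C\sum_{j=0}^k2^{nj}|h_j|^\sigma\omega(|h_j|).
\]
Since $\Psi_k=\varphi$ in $Q_R$, the proposition follows.
\end{proof}

\subsection{The time derivative and the critical gradient}\label{sub:time}

\begin{proposition}\label{prop:time}
Let $w=\partial_tu$, or let $\sigma=1$ and $w=\ell\cdot Du$ for a unit vector $\ell$.

(i) We have $|w|\le C\Omega(R)$ in $Q_R$.

(ii) Suppose that $|w|\le H$ in $3Q_R$, and let $\theta>0$ satisfy $\max\{\theta,\theta^\sigma\}\le1/3$. Then, for $0<s\le R$ and integers $k\ge0$,
\[
\osc_{Q_{\theta^{3k}s}}w\le2H(1-c)^k+CH\theta^\sigma+C\theta^{-2\sigma}\Omega(s).
\]
\end{proposition}

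\begin{proof}
Let $\xi=(-1,0)$ or $\xi=(0,\ell)$, respectively. After a change of sign if necessary, $w$ is the derivative of $u$ along $\xi$. For $0<\tau\le R^\sigma$, put $w_\tau=\tau^{-1}\Delta_{\tau\xi}^1u$, and note that $|\tau\xi|^\sigma=\tau$. Apply Proposition \ref{prop:key} with $h=\tau\xi$ and $\tau\varphi$ in place of $\varphi$, and let $k\to\infty$. Since $\sum_j\omega(2^{-j/\sigma}r)\le2\Omega(r)$, we obtain
\begin{equation}\label{compare}
\pm w\le\varphi+C\tau\langle\varphi\rangle+C\Omega(\tau^{1/\sigma})\quad\text{in }Q_R,
\end{equation}
provided that $\pm w_\tau\le\varphi$ in $2Q_R$ and $\varphi\ge0$ in $\Sigma\setminus2Q_R$. The choice $\tau=R^\sigma$, $\varphi=\omega(R)$ proves (i).

For (ii), let
\[
\tau=(\theta^3s)^\sigma,\qquad m^\pm=\sup_{3Q_s}(\pm w)\ge-H,\qquad e=H\theta^\sigma+\theta^{-2\sigma}\Omega(s).
\]
By the mean value theorem, $\pm w_\tau\le m^\pm$ in $2Q_s$ and $|w_\tau|\le H$ in $2Q_R$. Together with \eqref{sub}, this shows that the functions
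\[
V^\pm=\pm w_\tau-2H\psi_s-2\tau^{-1}R^\sigma\omega(s)\psi_R
\]
satisfy $V^\pm\le m^\pm$ in $\Sigma$ and $\cP V^\pm\le C(\theta s)^{-\sigma}e$ in $4Q_R$. They equal $\pm w_\tau$ in $Q_s$.

For any $z^\pm\in Q_{\theta s}$, both cylinders $2Q_{\theta s}(z^\pm)$ lie in $Q_s$ and contain $G=Q_{\theta s}(-(\theta s)^\sigma,0)$. By Lemma \ref{lem:harnack},
\[
\avg_G(m^\pm\mp w_\tau)\le C\big(m^\pm\mp w_\tau(z^\pm)+e\big).
\]
The two left-hand sides add up to $m^++m^-=\osc_{3Q_s}w$. It follows that
\[
\osc_{Q_{\theta s}}w_\tau\le(1-c)\osc_{3Q_s}w+2e.
\]
Now use \eqref{compare} with $\varphi=\sup_{Q_{\theta s}}(\pm w_\tau)+2H\psi_{\theta^2s}$. This is allowed because $\varphi\ge H$ in $\Sigma\setminus Q_{\theta s}$. Since $\tau\langle\varphi\rangle\le CH\theta^\sigma$, we get
\[
\osc_{3Q_{\theta^3s}}w\le\osc_{Q_{\theta^2s}}w\le\osc_{Q_{\theta s}}w_\tau+Ce\le(1-c)\osc_{3Q_s}w+Ce.
\]
As $\Omega$ is nondecreasing, iteration gives (ii).
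\end{proof}

\subsection{Estimates in the space variable}\label{sub:space}

Let $r_k=2^{-k}R$. We begin with a one-sided bound.

\begin{proposition}\label{prop:one}
There are $\gamma=\gamma(\sigma)>0$ and $C_0=C_0(d,\sigma,\lambda,\Lambda,N_0)$ such that the following holds with
\[
\varepsilon_k=C_0\sum_{j=0}^\infty2^{-\gamma|k-j|}\omega(r_j).
\]
For every $z\in\frac12Q_R$ and $k\ge1$, there is an admissible $p$ such that
\begin{equation}\label{one}
\delta_pu(z,y)\le r_k^\sigma\varepsilon_k\quad\text{for }|y|\le r_k.
\end{equation}
If $\sigma<1$, then in addition $E_{r_k}(z)\le\varepsilon_k$.
\end{proposition}

\begin{proof}
Let $n=1$ if $\sigma<1$, and $n=2$ otherwise. For $0<|y|\le r_k$, Proposition \ref{prop:key} with $h=(0,2^ky)$ and the constant function $\varphi=2R^\sigma\omega(R)$ gives
\begin{equation}\label{diff}
\Delta_{(0,y)}^nu\le Cr_k^\sigma\sum_{j=0}^k2^{-(n-\sigma)(k-j)}\omega(r_j)\quad\text{in }Q_R.
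\end{equation}
If $\sigma<1$, the same bound holds for $-\Delta_{(0,y)}^1u$, and we are done. If $\sigma=1$, apply Lemma \ref{lem:HU} to $u(t,x+\cdot)$ in $\overline B_{r_k}$. If $\sigma>1$, a telescoping sum and \eqref{diff} give
\begin{align*}
\delta u(z,y)&=\sum_{i=1}^\infty2^{i-1}\Delta_{(0,2^{-i}y)}^2u(t,x+2^{-i}y)\\
&\le Cr_k^\sigma\sum_{j=0}^\infty2^{-(2-\sigma)(k-j)}\omega(r_j)\sum_{i\ge\max\{1,j-k\}}2^{-i},
\end{align*}
which is \eqref{one} with $\gamma=\min\{\sigma-1,2-\sigma\}$.
\end{proof}

We record two consequences:
\begin{equation}\label{grad}
\sum_{k=1}^\infty\varepsilon_k\le C\Omega(R),\qquad R^{1-\sigma}|Du|\le C\Omega(R)\ \text{ in }\tfrac12Q_R\quad(\sigma\ge1).
\end{equation}
For $\sigma=1$, the gradient bound is Proposition \ref{prop:time} (i). For $\sigma>1$, use \eqref{one} with $k=1$ and $y=-r_1Du/|Du|$.

When $\sigma\ge1$, the bound from the other side comes from the equation. Given $r=r_k$, split \eqref{eq} as
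\begin{equation}\label{split}
\inf_{\beta\in\cA}(I_\beta+J_\beta)=0,
\end{equation}
where
\[
I_\beta=\int_{B_r}\delta u\,K_\beta\,dy,\qquad
J_\beta=\int_{\bR^d\setminus B_r}\delta u\,K_\beta\,dy+b_\beta\cdot Du+f_\beta-\partial_tu.
\]

\begin{proposition}\label{prop:two}
Let $\sigma\ge1$, $k\ge1$, $r=r_k$, and $\theta\in(0,1]$. Then
\[
\sum_{j\ge k+3}E_{r_j}(0)\le C\Big(\sum_{j\ge k}\varepsilon_j+\theta^{-2}E_{2r}(0)+\sup_{\beta\in\cA}\sup_{|x|<\theta r}|J_\beta(0,x)-J_\beta(0,0)|\Big).
\]
\end{proposition}

\begin{proof}
We work at $t=0$ and omit this variable. Fix $j\ge k$ and $\beta\in\cA$. By \eqref{one} at the origin, there is an admissible $p$ such that $g(y)=r_j^\sigma\varepsilon_j-\delta_pu(0,y)$ is nonnegative in $B_{r_j}$.

Let $|x|\le r_j/8$. The shell $G=\{x+y:5r_j/8<|y|<7r_j/8\}$ lies in $\Gamma_{r_j}$. We average \eqref{one}, taken at the point $x$, over this shell. The linear terms drop out, and we obtain
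\[
0\le g(x)\le r_j^\sigma\varepsilon_j+\avg_Gg\le r_j^\sigma\varepsilon_j+Cr_j^\sigma\int_{\Gamma_{r_j}}g(y)K_\beta(0,y)\,dy.
\]
Since $|\delta_pu(0,x)|\le g(x)+r_j^\sigma\varepsilon_j$, it follows that
\[
cE_{r_{j+3}}(0)\le\varepsilon_j+\int_{\Gamma_{r_j}}g(y)K_\beta(0,y)\,dy\le C\varepsilon_j-\int_{\Gamma_{r_j}}\delta u(0,y)K_\beta(0,y)\,dy.
\]
Summing over $j\ge k$ and using $-I_\beta\le J_\beta$, we get
\begin{equation}\label{lower}
c\sum_{j\ge k+3}E_{r_j}(0)\le C\sum_{j\ge k}\varepsilon_j+\inf_{\beta\in\cA}J_\beta(0).
\end{equation}

To bound the last term, we touch $u$ from below. Given $E>E_{2r}(0)$, choose $p$ with $|\delta_pu(0,\cdot)|<(2r)^\sigma E$ in $\overline B_{2r}$, and put $q=(2r)^\sigma E/(\theta r)^2$. Let $x'$ minimize $\delta_pu(0,x)+q|x|^2$ over $\overline B_{2r}$. The minimum is nonpositive, so $|x'|<\theta r$. The gradient of this function vanishes at $x'$, and hence $\delta u(x',y)\ge-q|y|^2$ for $|y|<r$. Thus $I_\beta(x')\ge-C\theta^{-2}E$ for every $\beta$, and \eqref{split} gives
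\[
\inf_{\beta\in\cA}J_\beta(x')\le C\theta^{-2}E.
\]
Combine this with \eqref{lower} and let $E\downarrow E_{2r}(0)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

\begin{proof}
{\em Step 1. A local bound.} For $z_0$ and $R$ as in \eqref{omega}, we claim that
\begin{equation}\label{local}
\Phi(z_0)+|\partial_tu(z_0)|\le C\big(R^{-\sigma}\cE+\Omega(R)\big).
\end{equation}
By Proposition \ref{prop:time} (i), \eqref{grad}, and \eqref{large}, the right-hand side bounds $|\partial_tu|$, $|Du|$, and the sum of $E_s$ over dyadic $s\ge R/8$, everywhere in $\frac12Q_R(z_0)$. It remains to bound $\sum_{j\ge4}E_{r_j}(z_0)$. If $\sigma<1$, use Proposition \ref{prop:one} and \eqref{grad}. If $\sigma\ge1$, use Proposition \ref{prop:two} with $k=1$ and $\theta=1$. Here, by \eqref{annulus} and the bounds just listed, the right-hand side of \eqref{local} controls $|J_\beta-f_\beta|$ in $\frac12Q_R(z_0)$, while $|f_\beta-f_\beta(z_0)|\le\omega(R)$ there. This proves \eqref{local}.

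{\em Step 2. Proof of \eqref{main}.} By \eqref{omega},
\[
\Omega(R)\le R^{-\sigma}\cE+M\zeta(R),\qquad\text{where }\zeta(r)=\sum_{j=0}^\infty(\omega_a+\omega_b)(2^{-j}r),
\]
and $\zeta(r)\to0$ as $r\to0$. For $z\in Q_{7/8}$, let $\rho(z)$ be the largest $r$ with $Q_r(z)\subset Q_{7/8}$. Put $X=\sup_{Q_{7/8}}\rho^\sigma\Phi$, which is finite.

Let $\kappa>0$ satisfy $\max\{\kappa,\kappa^\sigma\}\le1/10$. Given $z_0\in Q_{7/8}$, choose a dyadic $R\in(\kappa\rho(z_0)/2,\kappa\rho(z_0)]$. Then $5Q_R(z_0)\subset\frac12Q_{\rho(z_0)}(z_0)$, and $\rho^\sigma\ge\rho(z_0)^\sigma/4$ in the latter set. Hence $M\le4\rho(z_0)^{-\sigma}X$, and \eqref{local} gives
\[
\rho(z_0)^\sigma\big(\Phi(z_0)+|\partial_tu(z_0)|\big)\le C\kappa^{-\sigma}\cE+C\zeta(\kappa)X.
\]
Fix $\kappa$ so small that $C\zeta(\kappa)\le1/2$. From now on, $C$ may also depend on $\omega_a$ and $\omega_b$. Taking the supremum over $z_0$, we conclude that
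\begin{equation}\label{global}
\rho^\sigma\big(\Phi+|\partial_tu|\big)\le C\cE\quad\text{in }Q_{7/8}.
\end{equation}
This implies \eqref{main}, by \eqref{holder} if $\sigma\ne1$ and by $|Du|\le\Phi$ if $\sigma=1$.

{\em Step 3. Continuity.} Fix a dyadic $R=R(\sigma)$ such that $6Q_R(z_0)\subset Q_{7/8}$ for all $z_0\in Q_{3/4}$. Then $\rho\ge R$ in $5Q_R(z_0)$, so $\Phi+|\partial_tu|\le C\cE$ there by \eqref{global}. In particular $M\le C\cE$. Consequently $\Omega(s)\to0$ as $s\to0$, and $\sum_{j>l}\varepsilon_j\to0$ as $l\to\infty$. These limits, and all those below, are uniform in $z_0\in Q_{3/4}$, with rates depending only on the quantities listed in the theorem.

Apply Proposition \ref{prop:time} (ii) with $H=C\cE$, choosing first $\theta$ small, then $s$ small, and then $k$ large. We find that $\osc_{Q_r(z_0)}w\to0$ as $r\to0$. Of two nearby points, the earlier one lies in a small cylinder $Q_r$ based at the later one. This proves the uniform continuity of $\partial_tu$, and of $Du$ when $\sigma=1$.

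{\em Step 4. Proof of \eqref{decay}.} By \eqref{holder}, it suffices to show that $E_{r_j}(z_0)\to0$ uniformly for $z_0\in Q_{3/4}$. For $\sigma<1$ this follows from Proposition \ref{prop:one}.

Let $\sigma>1$. We again move $z_0$ to the origin and omit $t=0$. By \eqref{holder} and Step 3, $[Du]_{C^{\sigma-1}(B_{2R})}\le C\cE$. Let $r=r_k$ with $k\ge1$, $\theta\in(0,1]$, and $|x|<\theta r$. Then
\[
|\delta u(x,y)-\delta u(0,y)|\le C\cE(\theta r)^{\sigma-1}|y|+2\omega_u(r)\chi_{\{|y|>R\}}.
\]
For $|y|>R$ this is immediate, and for $|y|\le R$ it follows from $\delta u(x,y)=\int_0^1y\cdot(Du(x+sy)-Du(x))\,ds$. We integrate this bound against the kernel over $|y|\ge r$, and use \eqref{dini} and \eqref{annulus} for the change in the coefficients. The result is
\[
|J_\beta(x)-J_\beta(0)|\le C\cE\theta^{\sigma-1}+C\omega(r)+\osc_{Q_r}\partial_tu.
\]
Since $\Phi(0)\le C\cE$, for each $l\ge1$ there is $k\in\{l+1,\dots,2l\}$ with $E_{2r_k}(0)\le C\cE/l$. Proposition \ref{prop:two} with this $k$ yields
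\[
\sum_{j\ge2l+3}E_{r_j}(0)\le C\Big(\cE\theta^{\sigma-1}+\frac{\cE}{\theta^2l}+\sum_{j>l}\varepsilon_j+\omega(r_l)+\osc_{Q_{r_l}}\partial_tu\Big).
\]
With $\theta=l^{-1/4}$, the right-hand side tends to $0$ as $l\to\infty$ by Step 3. This proves \eqref{decay} and completes the proof.
\end{proof}

\end{document}
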